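# A computer-free proof of the extremal energy bounds for the Potts antiferromagnet on 4-regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davies proved that, for $q\ge5$ colours, the internal energy per particle of the antiferromagnetic Potts model on a 4-regular graph is minimised by $K_{4,4}$ and maximised by $K_5$. His proof generates and checks 3529 local configurations by computer. We prove the full theorem, including the equality cases, by hand. Both bounds come from one identity, and the case analysis uses only the three patterns that three colours can form.

## 1. Introduction

Let $G$ be a finite simple graph on $n$ vertices. A *colouring* is any map $\sigma:V(G)\to[q]$, and $m(\sigma)$ is its number of monochromatic edges. The Potts model gives $\sigma$ probability $e^{-\beta m(\sigma)}/Z_G$, where $Z_G=\sum_\sigma e^{-\beta m(\sigma)}$. The internal energy and free energy per particle are
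$$U_G=\frac1n\,\mathbb E\,m(\sigma),\qquad F_G=\frac1n\log Z_G .$$

**Theorem** (Davies [1]). *Let $G$ be 4-regular, $q\ge5$ and $\beta>0$. Then*
$$U_{K_{4,4}}\le U_G\le U_{K_5}.$$
*Equality holds on the left if and only if $G$ is a disjoint union of copies of $K_{4,4}$, and on the right if and only if $G$ is a disjoint union of copies of $K_5$. Consequently $F_{K_5}\le F_G\le F_{K_{4,4}}$.*

The last assertion follows from $F_G(\beta)=\log q-\int_0^\beta U_G(s)\,ds$. The "if" statements hold because different components are independent. We prove the rest.

**Previous results.** Davies, Jenssen, Perkins and Roberts [2] conjectured the analogous bounds for every degree $d$ and every $q\ge2$. They proved the case $d=3$ by a linear program over 35 local views, checked by computer. Davies's proof for $d=4$ needs isomorph-free generation of 3529 local views, separate dual solutions for $q=5$ and $q\ge6$, and computer algebra for each view. I know of no other proof.

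More is known about the free energy of $d$-regular graphs. Sah, Sawhney, Stoner and Zhao [3] proved $F_G\le F_{K_{d,d}}$ for triangle-free $G$, and its zero-temperature version for all $G$. Lee and Seo [4] proved $F_G\ge F_{K_{d+1}}$ for all $G$. These inequalities do not give the bounds on the derivative $U_G=-F_G'$.

**What is new.** The contribution is an elementary, self-contained proof of the theorem at full strength. It uses no linear programming, no enumeration of graphs and no computer.

Section 2 writes $U_G-U_K$, for $K=K_5$ or $K_{4,4}$, as a sum over directed edges involving seven coefficients. For $K_5$, each edge contributes with the right sign. For $K_{4,4}$, we regroup the sum by paths of length two, and each path contributes with the right sign. In each case only one colour pattern can have the wrong sign, and a recolouring compensates for it. We never compute $U_{K_5}$ or $U_{K_{4,4}}$.

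Three ideas are borrowed. Reversing directed edges is a form of the consistency conditions in [1, 2]. Lemma 1 is in the spirit of Stein's method for Glauber dynamics [5, 6]. The telescoping in Section 4 is modelled on Hurwitz's proof of the AM–GM inequality [7].

## 2. One identity for both bounds

Put $\lambda=e^{-\beta}$, $t=1-\lambda$ and $\operatorname{wt}(\sigma)=\lambda^{m(\sigma)}$. Functions on $[q]$ are multiplied pointwise, and $\langle\cdot,\cdot\rangle$ is the standard inner product.

A *triple* $X$ is a multiset of three colours. Its *type* is its largest multiplicity, so $fgh$, $ffg$ and $fff$ have types 1, 2 and 3. Define
$$w_X(c)=\lambda^{\text{multiplicity of }c\text{ in }X},\qquad z_X=\sum_c w_X(c),\qquad p_X=\frac{w_X}{z_X},\qquad a_X=1-tp_X .$$
Thus $p_X$ is the conditional law of the colour of a degree-3 vertex whose neighbours are coloured $X$. According to the type of $X$, the number $z_X$ equals
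$$z_1=q-3t\ge2+3\lambda,\qquad z_2=z_1+t^2\ge3+\lambda+\lambda^2,\qquad z_3=z_2+t^2(1+\lambda)=q-1+\lambda^3 .$$

Fix $K\in\{K_5,K_{4,4}\}$. Let $\rho$ be the probability that the ends of an edge $e$ receive the same colour in the Potts model on $K-e$. For $x\in[q]^4$, let $X_i$ be the triple obtained by deleting $x_i$, and set
$$\Phi(x)=\sum_{i=1}^4\bigl(w_{X_i}(x_i)-\rho z_{X_i}\bigr),\qquad I(G)=\sum_v\ \sum_{\sigma\text{ on }G-v}\operatorname{wt}(\sigma)\,\Phi(\sigma|_{N(v)}).$$

Let $P_e$ be the probability in $G$ that the $i$th edge $e$ at $v$ is monochromatic. The weighted sums of $w_{X_i}(x_i)$ and of $z_{X_i}$ over colourings of $G-v$ are, respectively, $Z_GP_e/\lambda$ and $Z_{G-e}=Z_G(1+tP_e/\lambda)$. Hence
$$I(G)=2nZ_G\Bigl(\frac{1-t\rho}{\lambda}\,U_G-2\rho\Bigr).$$
The definition of $\rho$ gives $I(K)=0$. Therefore **$I(G)$ is a positive multiple of $U_G-U_K$.**

Let $\nu(x)$ be the total weight of the colourings of $K-v$ that equal $x$ on $N(v)$. This is symmetric in the four coordinates. For fixed $X$, the function $c\mapsto\nu(X,c)$ is proportional to the probability vector
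$$\pi_X=p_X\quad\text{if }K=K_5,\qquad\qquad \pi_X=\frac{a_X^3}{\sum_c a_X(c)^3}\quad\text{if }K=K_{4,4}.$$
In the second case, each of the three vertices of $K-v$ outside $N(v)$ contributes a factor $z_X-tw_X(c)$. Since $\rho=\sum\nu(X,c)w_X(c)\big/\sum\nu(X,c)z_X$, with sums over ordered quadruples,
$$\rho\text{ is a weighted average of the numbers }\varphi_X=\langle\pi_X,p_X\rangle. \tag{1}$$

**Lemma 1.** *There are functions $L_X:[q]\to\mathbb R$ such that*
$$\Phi(x)=\sum_{i=1}^4L_{X_i}(x_i)\qquad\text{and}\qquad\langle L_X,\pi_X\rangle=0 .$$
*They have the following form, with coefficients satisfying (2) and (3) below.*

| $X$ | $L_X$ on colours outside $X$ | $L_X$ on colours in $X$ |
|---|---|---|
| $fgh$ | $A_1$ | $-B_1$ |
| $ffg$ | $A_2$ | $-B_2$ at $g$, and $-C$ at $f$ |
| $fff$ | $A_3$ | $-B_3$ |

*Proof.* Evaluate the first requirement on the multiplicity patterns $1111$, $22$, $4$, $211$ and $31$, in this order. It is equivalent to
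$$\begin{gathered}A_1=1-\rho z_1,\qquad B_2=\rho z_2-\lambda,\qquad B_3=\rho z_3-\lambda^3,\\ A_1+B_1=A_2+B_2,\qquad 3(C-B_2)=A_3+B_3-t^3 .\end{gathered}\tag{2}$$
The second requirement reads
$$(q-3)A_1=3r_1B_1,\qquad (q-2)A_2=r_2B_2+rC,\qquad (q-1)A_3=r_3B_3. \tag{3}$$
Here $r_1,r_2,r,r_3$ are the ratios $\pi_X(c)/\pi_X(c')$, where $c'\notin X$ and $c$ is a colour carrying $-B_1,-B_2,-C,-B_3$ respectively.

The equations (2) and the two outer equations of (3) define all seven numbers. Now $I(K)=0$ and the symmetry of $\nu$ give $\sum\nu(X,c)L_X(c)=0$. Triples of types 1 and 3 contribute zero to this sum, and all triples of type 2 contribute equally. This proves the middle equation of (3). ∎

Substitute Lemma 1 into $I(G)$ and, in the $i$th term, sum out the colour of the $i$th neighbour $u$ of $v$. This gives
$$I(G)=\sum_{(v,u)}\ \sum_{\sigma\text{ on }G-u-v}\operatorname{wt}(\sigma)\,\langle L_X,w_Y\rangle. \tag{4}$$
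Here $(v,u)$ runs over ordered pairs of adjacent vertices, $X$ is the triple of colours on $N(v)-u$, and $Y$ is the triple on $N(u)-v$.

## 3. The upper bound

Let $K=K_5$. Then $\varphi_X=\langle p_X,p_X\rangle\in[1/q,1/z_1]$, and
$$z_3\varphi_X\ge z_X\varphi_X=1-\frac{\langle w_X,1-w_X\rangle}{z_X}\ge1-3\lambda t=\lambda^3+t^3 .$$
By (1) and (2), we have $A_1\ge0$, $B_2\ge t(q-2-\lambda)/q>0$ and $B_3\ge t^3$. By (2) and (3), all seven numbers are therefore nonnegative, and $C\ge B_2$. Since $\rho\ge1/q$,
$$6B_2-B_3\ge\frac tq\bigl(6(q-2-\lambda)-(q-1)(1+\lambda+\lambda^2)\bigr)\ge0 .$$
Also $A_3=\lambda^3B_3/(q-1)\le B_3/4$. The last equation of (2) now gives
$$B_2\le C\le\tfrac72B_2 .$$

Fix $(v,u)$ in (4). We have $\langle L_X,w_Y\rangle=\langle L_X,w_Y-w_X\rangle$, and colours outside $X$ contribute at most zero to the right side. If $X$ has type 1, the whole expression is at most zero, because $\sum_{c\in X}w_Y(c)\ge3\lambda$ by AM–GM. The same holds for type 3, because $w_Y\ge\lambda^3$. For $X=ffg$,
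$$\langle L_X,w_Y\rangle\le C\bigl(\lambda^2-w_Y(f)\bigr)+B_2\bigl(\lambda-w_Y(g)\bigr). \tag{5}$$
The right side increases with the multiplicities of $f$ and $g$ in $Y$. It is at most zero for $Y=ffg,\ fgg,\ ggg$. So it can be positive only for $Y=fff$.

Call $\sigma$ *bad* if $(X,Y)$ has the form $(ffg,fff)$. In that case (5) is at most
$$t(\lambda^2C-B_2)\le tB_2\bigl(\tfrac72\lambda^2-1\bigr)<3\lambda^2tB_2 .$$

Given a bad $\sigma$, recolour both $f$-coloured vertices of $N(v)-u$ with one colour $h\notin\{f,g\}$. At most six edges of $G-u-v$ leave this pair. So the weight is multiplied by at least $\lambda^{m_h}$, where $\sum_hm_h\le6$. By AM–GM, the $q-2$ new colourings have total weight at least
$$(q-2)\lambda^{6/(q-2)}\operatorname{wt}(\sigma)\ge3\lambda^2\operatorname{wt}(\sigma).$$

Each new colouring has $X=hhg$, while $Y$ consists of at least one $f$ and at most two $h$'s. By (5), it has $\langle L_X,w_Y\rangle\le-tB_2$. It also determines $\sigma$: the recoloured vertices are the equal-coloured pair in $N(v)-u$, and $f$ is the colour in $Y$ other than $h$. Thus each bad colouring is strictly outweighed by its own recolourings, and $I(G)\le0$.

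If some vertex of $N(v)-u$ is not adjacent to $u$, then a bad colouring exists: give that vertex colour $g$ and every other vertex colour $f$. So $I(G)=0$ forces every neighbourhood to be a clique, and every component to be $K_5$. This proves the upper bound and its equality case. ∎

## 4. The lower bound

From now on $K=K_{4,4}$, so that $\langle L_Y,a_Y^3\rangle=0$.

A *context* is a pair of colours $x,x'$, possibly equal. Given a context, let $b=1-t\mathbf 1_x$ and $b'=1-t\mathbf 1_{x'}$, where $\mathbf 1_x$ is the indicator function of $x$. Define
$$S_Y=a_Y^2+a_Y\frac{b+b'}2+bb',\qquad \Psi_Y=\frac{L_YS_Y}{z_Y},\qquad \Pi(Y,Y')=\langle\Psi_Y-\Psi_{Y'},\,p_Y-p_{Y'}\rangle .$$
Put $\varepsilon=t^4A_1/z_2^2$. The following lemma involves no graph $G$. It is proved in Sections 5 and 6.

**Lemma 2.** *We have $\varepsilon>0$. In every context, with $f,g,h$ denoting distinct colours:*

1. *$\langle\Psi_Y,p_Y\rangle>0$, and $\Psi_Y(c)<0$ for $c\in Y$.*
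2. *$\Pi(Y,Y')\ge0$ unless $(Y,Y')$ has the form $(ffg,fgg)$. The inequality is strict for distinct triples of type 1.*
3. *$\Pi(ffg,fgg)\ge-2\lambda\varepsilon$ and $\Pi(fgh,fgg)\ge\varepsilon/(q-3)$.*

*Proof of the lower bound.* Interchange the names $u$ and $v$ in (4), so that the summand involves $\langle L_Y,w_X\rangle$. Then restore the colour of $u$, whose total weight is $z_Y$. This gives
$$I(G)=\sum_v\ \sum_{\sigma\text{ on }G-v}\operatorname{wt}(\sigma)\sum_{i=1}^4\frac{\langle L_{Y_i},w_{X_i}\rangle}{z_{Y_i}}.$$
Here $N(v)=\{u_1,\dots,u_4\}$, $x_i=\sigma(u_i)$, and $Y_i$ is the triple on $N(u_i)-v$.

We have $w_{X_i}=\prod_{j\ne i}(1-t\mathbf 1_{x_j})$. Apply the identity
$$b_1b_2b_3-a^3=\frac13\sum_{\text{cyclic}}(b_1-a)\Bigl(a^2+a\frac{b_2+b_3}2+b_2b_3\Bigr)$$
to these three factors, with $a=a_{Y_i}$. Since $\langle L_{Y_i},a_{Y_i}^3\rangle=0$, we get
$$\frac{\langle L_{Y_i},w_{X_i}\rangle}{z_{Y_i}}=\frac t3\sum_{j\ne i}\langle\Psi_{Y_i},\,p_{Y_i}-\mathbf 1_{x_j}\rangle .$$
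In the term $(i,j)$, the context consists of the colours of the other two neighbours of $v$. So the terms $(i,j)$ and $(j,i)$ have the same context, and $I(G)$ is $t/3$ times the sum, over all $v$ and $i<j$, of
$$T=\sum_{\sigma\text{ on }G-v}\operatorname{wt}(\sigma)\Bigl(\langle\Psi_{Y_i},p_{Y_i}-\mathbf 1_{x_j}\rangle+\langle\Psi_{Y_j},p_{Y_j}-\mathbf 1_{x_i}\rangle\Bigr).$$
We show that each $T$ is nonnegative.

If $u_i$ and $u_j$ are adjacent, then $x_j\in Y_i$ and $x_i\in Y_j$. So $T>0$ by Lemma 2(1).

Otherwise $Y_i$, $Y_j$ and the context do not depend on $x_i$ or $x_j$. Averaging over these two colours replaces $\mathbf 1_{x_i}$ by $p_{Y_i}$ and $\mathbf 1_{x_j}$ by $p_{Y_j}$. Hence
$$T=\sum_{\sigma\text{ on }G-v}\operatorname{wt}(\sigma)\,\Pi(Y_i,Y_j).$$

By Lemma 2(2), a term can be negative only if $(Y_i,Y_j)=(ffg,fgg)$. For such a $\sigma$, choose an $f$-coloured neighbour $y$ of $u_i$ that is not adjacent to $u_j$. Recolour $y$ with $h\notin\{f,g\}$, which produces the pair $(fgh,fgg)$.

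The weight is multiplied by at least $\lambda^{m_h}$, where $m_h$ counts the $h$-coloured neighbours of $y$. Since $\sum_hm_h\le4$ and $q\ge5$, the $q-3$ smallest of these $q-2$ integers have sum at most $q-3$. By AM–GM, the new colourings have total weight at least $(q-3)\lambda\operatorname{wt}(\sigma)$. By Lemma 2(3), which holds in every context, they contribute at least $\lambda\varepsilon\operatorname{wt}(\sigma)$ to $T$.

Each new colouring determines $\sigma$. Indeed, $y$ is the neighbour of $u_i$ whose colour is absent from $Y_j$, and its old colour is the one occurring once in $Y_j$.

Symmetrically, recolouring a $g$-coloured neighbour of $u_j$ produces pairs $(ffg,fgh)$ and a further contribution of $\lambda\varepsilon\operatorname{wt}(\sigma)$. Together these cover the loss from $\sigma$, which is at most $2\lambda\varepsilon\operatorname{wt}(\sigma)$. So $T\ge0$, and $I(G)\ge0$.

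If moreover $N(u_i)\ne N(u_j)$, some colouring makes $Y_i$ and $Y_j$ distinct triples of type 1. Its term is positive and was not used above, so $T>0$. Thus $I(G)=0$ forces the four neighbours of each vertex to be pairwise nonadjacent and to have the same neighbourhood. Every component is then $K_{4,4}$. ∎

## 5. The seven coefficients for $K_{4,4}$

The ratios in (3) are now
$$r_1=\Bigl(1+\frac{t^2}{z_1-t}\Bigr)^3,\qquad r_2=\Bigl(1+\frac{t^2}{z_2-t}\Bigr)^3,$$
$$r=\Bigl(1+\frac{t^2(1+\lambda)}{z_2-t}\Bigr)^3,\qquad r_3=\Bigl(1+\frac{t^2(1+\lambda+\lambda^2)}{z_3-t}\Bigr)^3.$$
Using $z_1\ge2$, $z_2-t\ge2(1+\lambda)$, $z_3-t\ge q-2$ and $\lambda t\le\frac14$, we obtain
$$\begin{gathered}r_2\le r_1\le(1-t/2)^{-3}\le\lambda^{-2},\qquad r_2\le r\le r_2(1+t/8)^3,\qquad r\le(1+t^2/2)^3,\\ r_3\le(1+t/3)^3\le e^t,\qquad \frac{r_3}{r_2}\le\Bigl(1+\frac1{4(q-2)}\Bigr)^3\le\frac{q-1}{q-2}.\end{gathered}\tag{6}$$

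**Lemma 3.**

- (a) *All seven numbers are positive, and $3(B_2-C)\le t^3A_1$.*
- (b) *$A_1\ge A_3$, $\ A_1\ge A_2$ and $A_2\ge\frac45A_3$.*
- (c) *$B_2/z_2\le B_3/z_3$ and $C/z_2\le B_3/z_3+\frac89B_2/z_2$.*

*Proof.* (a) We first show that $\lambda/z_2<\rho\le1/q$. By (1), it suffices to prove these bounds for each $\varphi_X$. The vectors $p_X$ and $\pi_X$ are oppositely ordered, so Chebyshev's sum inequality gives $\varphi_X\le1/q$.

For type 1, $\varphi_X\ge\lambda/z_1>\lambda/z_2$. In general, Bernoulli's inequality gives $\sum_ca_X(c)^3\ge q-3t=z_1$, so $\pi_X\le1/z_1$ and
$$z_X\varphi_X=1-\langle\pi_X,1-w_X\rangle\ge1-\frac{q-z_X}{z_1}.$$
For type 2 this exceeds $\lambda$, because $q-z_2=t(2+\lambda)<tz_1$. For type 3 it exceeds $\lambda z_3/z_2=\lambda+t\lambda(1-\lambda^2)/z_2$, because $(1+\lambda+\lambda^2)+\lambda(1-\lambda^2)<z_1$.

By (2) and (3), it follows that $A_1\ge3t/q$ and that $B_1,B_2,B_3,A_3>0$. Moreover
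$$B_3\ge B_2+\lambda-\lambda^3\ge t^3(B_2+\lambda)=t^3\rho z_2\ge t^3(1-A_1),$$
so $3(B_2-C)\le t^3-B_3\le t^3A_1$.

If $C\le0$, then $B_2\le A_1/3$ and $A_2\le r_2B_2/3\le\frac98B_2$. This gives $A_2+B_2<A_1$, contrary to (2). Hence $C>0$, and $A_2>0$ by (3).

(b) Since $\rho\le1/q$, we have $B_3\le(1-1/q)(1-\lambda^3)$. Also $1-\lambda^3=3t(1-t+t^2/3)\le3te^{-t}$. Thus
$$A_3\le\frac{r_3(1-\lambda^3)}q\le\frac{3t}q\le A_1 .$$
The same bounds give $M:=A_3+B_3\le1-\lambda^3+(3t^2-t^3)/q$. With $q\ge5$ and (2), this yields
$$M\le3t-\tfrac{12}5t^2+\tfrac45t^3,\qquad C-B_2\le\eta t,\qquad\text{where }\eta=1-\tfrac45t-\tfrac1{15}t^2. \tag{7}$$

The function $\eta(1+t^2/2)^3$ equals 1 at $t=0$. Its derivative is $-\frac1{15}(1+t^2/2)^2(12-43t+42t^2+4t^3)$, which is negative because $43^2<4\cdot12\cdot42$. Also $(1-2t/5)(1+t/8)^3\le e^{-2t/5+3t/8}\le1$. So (6) gives
$$\eta r\le1,\qquad(1+\eta)r\le2r_2 .$$

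Suppose $A_2>A_1$. By (2), $B_2<B_1$ and $A_2+B_2>A_1+B_2=t+\rho t^2>t$. By (7), $C\le B_2+\eta(A_2+B_2)$. Then (3) yields
$$(q-3)A_2\le(q-2-\eta r)A_2\le\bigl(r_2+(1+\eta)r\bigr)B_2\le3r_2B_2<3r_1B_1=(q-3)A_1,$$
a contradiction. Hence $A_1\ge A_2$.

Finally, put $\kappa=1+(q-1)/r_3$, so that $\kappa A_3=M$. By (6), $\kappa\ge1+(q-2)/r_2$. So (3) and (2) give
$$\kappa A_2\ge A_2+B_2+C=A_1+B_2+B_1+\frac{M-t^3}3 .$$
Here $A_1+B_2\ge t$ and $B_1=(q-3)A_1/(3r_1)\ge\frac25t\lambda^2$. By (7),
$$\kappa\bigl(A_2-\tfrac45A_3\bigr)\ge t+\tfrac25t\lambda^2-\tfrac13t^3-\tfrac7{15}M\ge\frac{t^2(24-23t)}{75}>0 .$$

(c) The first inequality says $\rho-\lambda/z_2\le\rho-\lambda^3/z_3$, which is clear. Since $r_3<q-1$, we have $A_3\le B_3$, so $C\le B_2+\frac23B_3$. As $z_3/z_2\le\frac43$,
$$\frac C{z_2}\le\frac{B_2}{z_2}+\frac89\,\frac{B_3}{z_3}\le\frac89\,\frac{B_2}{z_2}+\frac{B_3}{z_3}.\qquad∎$$

## 6. Proof of Lemma 2

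By Lemma 3(a), $\varepsilon>0$, and $\Psi_Y$ is negative on $Y$ and positive elsewhere.

We drop the subscript $Y$ and use primes for $Y'$. Let $A$ and $\alpha=1-t/z$ be the values of $L$ and $a$ on colours outside $Y$. Put
$$s_-(a)=a^2+\lambda a+\lambda^2,\qquad s_+(a)=a^2+a+1 .$$
Then $s_-(a(c))\le S(c)\le s_+(a(c))\le3$. Every value of $a$ is at least $1-t/2$, so
$$s_-(a)-\lambda s_+(a)=t(a^2-\lambda)>0. \tag{8}$$

### Part 1

For $c\in Y$ we have $w(c)\le\lambda$ and $a(c)\ge\alpha$. Since $s_+(a)/a^3$ is decreasing,
$$w(c)S(c)\le\lambda s_+(\alpha)\,a(c)^3/\alpha^3 .$$
Using $\langle L,a^3\rangle=0$ and then (8), we obtain
$$\langle\Psi,w\rangle\ge\frac Az\sum_{c\notin Y}\bigl(S(c)-\lambda s_+(\alpha)\bigr)>0. \tag{9}$$
This proves part 1. We prove parts 2 and 3 together.

### Equal types

Here $z=z'$. A colour with the same multiplicity in both triples contributes zero to $\Pi$. A colour lying in exactly one of them contributes positively, by the signs of $\Psi$ and $\Psi'$. This settles types 1 and 3, including strictness.

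The only remaining possibility is a colour $f$ with multiplicities 2 and 1, say $Y=ffg$ and $Y'=fhh$. Since $S(f)\ge S'(f)$, Lemma 3(a) shows that $f$ contributes
$$\frac{\lambda t}{z^2}\bigl(CS(f)-B_2S'(f)\bigr)\ge\frac{\lambda t}{z^2}(C-B_2)S'(f)\ge-\lambda\varepsilon .$$
If $h=g$, there are two such colours, and $\Pi\ge-2\lambda\varepsilon$.

If $h\ne g$, then $g$ contributes at least $tB_2S(g)/z^2$. As $a(g)=a'(f)$, (8) gives $S(g)\ge\lambda S'(f)$. So $g$ compensates for $f$, and $\Pi\ge0$.

### Different types

By symmetry, assume that $Y$ has the smaller type. Put $\delta=1/z-1/z'>0$ and $\Delta=p-p'$, and let $D$ be the set of colours absent from both triples. Then:

- $\Delta=\delta$ on $D$;
- $\Delta>0$ on $Y'$, because $w\ge w'$ there;
- $\Delta<0$ on the colours of $Y$ absent from $Y'$, because $\lambda z'<\lambda q<z$.

Since $\Delta$ sums to zero, $|\Delta|$ has sum at least $\delta|D|$ on the last set. Therefore
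$$-\sum_{c\notin Y'}\Psi'(c)\Delta(c)\ge-\frac{\delta A'}{z'}\sum_{c\in D}\bigl(S'(c)-s_-(\alpha')\bigr)\ge-\frac{\delta A'}{z}\sum_{c\in D}\bigl(S(c)-s_-(\alpha)\bigr). \tag{10}$$
For the last step, note that $S(c)-s_-(\alpha)$ is a nonnegative combination of $\alpha$ and $1$, with coefficients depending only on $c$ and the context. Both $\alpha/z$ and $1/z$ decrease for $z\ge2$.

**Case A: $Y$ has type 1.** Let $\alpha_1=1-t\lambda/z$ be the value of $a$ on $Y$. We first bound $\langle\Psi,w-w'\rangle$, to which colours outside $Y$ contribute nonnegatively.

A colour $c\in Y$ with multiplicity $k$ in $Y'$ contributes $B_1/z$ times $S(c)(\lambda^k-\lambda)$. This factor is at least $t\,s_-(\alpha_1)$ if $k=0$, and at least $-(k-1)\lambda t\,s_+(\alpha_1)$ otherwise. The three values of $k$ sum to at most 3, and at least one of them is zero. So (8) gives
$$\langle\Psi,w-w'\rangle\ge B_1t^2(\alpha_1^2-\lambda)/z .$$

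Now write
$$\Pi=\delta\langle\Psi,w\rangle+\frac{\langle\Psi,w-w'\rangle}{z'}-\langle\Psi',\Delta\rangle .$$
Apply (9) to the first term. In the last term, $-\Psi'\Delta\ge0$ on $Y'$. For the other colours use (10) with $A'\le A_1$, enlarging $D$ to all $q-3$ colours outside $Y$. The terms $S(c)$ cancel, and (8) leaves
$$\Pi\ge\frac{(q-3)\delta A_1t(\alpha^2-\lambda)}z+\frac{B_1t^2(\alpha_1^2-\lambda)}{zz'}>0. \tag{11}$$

For part 3, take $z'=z_2$, so that $\delta=t^2/(zz_2)$. Since $r_1=(\alpha_1/\alpha)^3$ and $\alpha\le\alpha_1\le1$, equation (3) gives
$$B_1(\alpha_1^2-\lambda)\ge\tfrac13(q-3)A_1\,\alpha(\alpha^2-\lambda).$$
Substituting this and $\alpha=1-t/z$ into (11), we get
$$\Pi\ge\frac{(q-3)A_1t^3(z+2t)(z^2-2z+t)}{3z^4z_2}.$$
So $\Pi\ge\varepsilon/(q-3)$ follows from
$$(q-3)^2z_2(z+2t)(z^2-2z+t)\ge3tz^4 .$$
If $q\ge6$, then $z\ge3$ and the left side is at least $9z^2\cdot z^2/3$. If $q=5$, then $z=2+3\lambda$, $z_2\ge3$ and $z+2t\ge4$. The left side is then at least $48+240\lambda+432\lambda^2$, while the right side equals $48+240\lambda+360\lambda^2-405\lambda^4-243\lambda^5$.

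**Case B: $Y=ffg$ and $Y'=hhh$.** Here $\alpha\ge\frac23$, so $s_-(\alpha)\ge\alpha^2\ge\frac15s_+(\alpha)$. Together with $A_3\le\frac54A_2$, this shows that the right side of (10) is at least $-\sum_{c\in D}\Psi(c)\Delta(c)$. Hence
$$\Pi\ge\bigl(\Psi(h)-\Psi'(h)\bigr)\Delta(h)+\sum_{c\in\{f,g\}\setminus\{h\}}\Psi(c)\Delta(c).$$
Each term of the last sum is positive. The first term is nonnegative if $h\notin Y$, by the signs. It is also nonnegative if $h=g$, by Lemma 3(c) and $S'(h)\ge S(h)$.

Finally, let $h=f$. By Lemma 3(c) and $S(f)\le S'(f)\le3$, the first term is at least $-\frac83(B_2/z_2)\Delta(f)$. The colour $g$ contributes $(B_2/z_2)S(g)|\Delta(g)|$. By AM–GM and $a(g)=1-\lambda t/z_2\ge\frac{11}{12}$,
$$S(g)\ge s_-(a(g))\ge3\lambda a(g)>\tfrac83\lambda .$$
It remains to check that $\lambda|\Delta(g)|\ge\Delta(f)$, and indeed
$$\lambda|\Delta(g)|-\Delta(f)=\frac{\lambda+\lambda^3}{z_3}-\frac{2\lambda^2}{z_2}=\frac{\lambda t^2\,(z_2-2\lambda-2\lambda^2)}{z_2z_3}\ge0 .$$
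Thus $\Pi\ge0$. This completes the proof of Lemma 2, and of the theorem. ∎
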